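\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\Tr{\ensuremath{\mathrm{Tr}}}
\newcommand\F{\ensuremath{\mathbb{F}}}

\title{Rainbow Tur\'an numbers of four-cycles and\\ complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it rainbow Tur\'an number} $\ex^*(n,F)$ is the largest size of an $n$-vertex graph having a proper edge-coloring
in which every copy of $F$ repeats a color. In 2007, Keevash, Mubayi, Sudakov and Verstra\"ete raised the question of
whether $\ex^*(n,K_{s,t})$ is asymptotic to the usual Tur\'an number $\ex(n,K_{s,t})$, and left it open even for the
four-cycle $K_{2,2}$. We show that the answer is no for the four-cycle, and indeed for every $K_{2,t}$ with $t\ge2$,
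but that it is yes for $K_{3,3}$.
\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is {\it rainbow} if no two of its edges share a color. Given a graph $F$, write
$\ex^*(n,F)$ for the largest number of edges in a properly edge-colored $n$-vertex graph with no rainbow $F$. This
{\it rainbow Tur\'an number} is at least the usual Tur\'an number $\ex(n,F)$, and a basic problem is to decide when the
two are asymptotically equal. Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV} proved that they are whenever $F$ is
not bipartite, and that they are not when $F=C_6$. For complete bipartite graphs they obtained the bound
$\ex^*(n,K_{s,t})=O(n^{2-1/s})$, and they raised the question of whether
\[
\ex^*(n,K_{s,t})=(1+o(1))\ex(n,K_{s,t}),
\]
which they left open even for $K_{2,2}=C_4$. Later work on bipartite graphs containing cycles has concentrated on the
order of magnitude; see Das, Lee and Sudakov~\cite{DLS}, Janzer~\cite{J}, and Liu and Yang~\cite{LY}.

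We answer this question for $K_{2,t}$ and for $K_{3,3}$, the classical cases in which $\ex(n,K_{s,t})$ is known
asymptotically. For every $t\ge2$ we prove that
\[
\limsup_{n\to\infty}\frac{\ex^*(n,K_{2,t})}{\ex(n,K_{2,t})}\ge\frac{2}{\sqrt3}=1.154\ldots,
\]
and our lower bound tends to $\sqrt2$ as $t$ grows. (We do not determine the left hand side, which is at most $\sqrt3$.)
For $K_{3,3}$, on the other hand, the corresponding ratio tends to 1.

Our starting point is the idea with which Johnston, Palmer and Sarkar~\cite{JPS} disproved a conjecture from~\cite{KMSV}
about paths. They colored $K_{4,4}$ so that any four-cycle with a repeated color alternates between two colors. The
Boolean cube colorings of Maamoun and Meyniel~\cite{MM} have the same property, and Johnston and Rombach~\cite{JR} applied
such colorings to longer paths and other trees. We use them in graphs with $\Theta(n^{3/2})$ edges, where they make two
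common neighbors of a pair of vertices count as one.

\section{Four-cycles}

Brown~\cite{B} and Erd\H os, R\'enyi and S\'os~\cite{ERS} showed that
\[
\ex(n,C_4)=\left(\tfrac12+o(1)\right)n^{3/2}.
\]
As far as we know, no better constant has been obtained for $\ex^*(n,C_4)$. The known upper bound comes from a greedy
argument of~\cite{KMSV}, which we record in the generality needed later.

\begin{lemma}\label{greedy}
In a properly edge-colored graph with no rainbow $K_{s,t}$, any $s$ vertices have at most $(s^2-s+1)(t-1)$ common neighbors.
\end{lemma}
\begin{proof}
Let $X$ be a set of $s$ vertices. A common neighbor $y$ of $X$ sends $s$ colors to $X$, and each of these colors appears at
most once at each vertex of $X$. Hence at most $s(s-1)$ other common neighbors send one of these colors to $X$. If the bound
failed, we could choose, one at a time, $t$ common neighbors sending pairwise disjoint sets of colors to $X$.
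\end{proof}

Taking $s=2$ gives $\sum_v\binom{d(v)}2\le3(t-1)\binom n2$, so that, by convexity,
\begin{equation}\label{upper}
\ex^*(n,K_{2,t})\le\left(\tfrac12\sqrt{3(t-1)}+o(1)\right)n^{3/2}.
\end{equation}

Now let $\chi$ be a proper edge-coloring. We call two common neighbors $y,y'$ of vertices $x,x'$ {\it partners} if
$\chi(xy)=\chi(x'y')$ and $\chi(xy')=\chi(x'y)$. A rainbow $K_{2,t}$ with class $\{x,x'\}$ cannot contain two partners. If
the vertex set is a vector space over $\F_2$, and $x$ is joined to $y$ in color $x+y$ whenever $x+y$ lies in a given set of
nonzero vectors, then every common neighbor $y$ of $x$ and $x'$ has a partner, namely $x+x'+y$.

To control the number of common neighbors we use some standard properties of the map $z\mapsto z^{Q+1}$. Let $Q\ge2$ be a
power of 2, let $m$ be odd, and put $q=Q^m$. For $z\in\F_q$, write
\[
f(z)=z^{Q+1}\qquad\text{and}\qquad\Tr(z)=z+z^Q+\cdots+z^{Q^{m-1}}.
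\]
The trace $\Tr\colon\F_q\to\F_Q$ is $\F_Q$-linear and satisfies $\Tr(z^Q)=\Tr(z)$. Since $m$ is odd, $\Tr(1)=1$.

\begin{lemma}\label{field}
The map $f$ is a permutation of $\F_q$. Moreover, for nonzero $c,d\in\F_Q$ and for $u,v\in\F_q$, the equation
\begin{equation}\label{gold}
cf(z)+df(z+u)=v
\end{equation}
has the following properties.

\noindent 1) If $c\ne d$, it has exactly one solution $z\in\F_q$.

\noindent 2) If $c=d$ and $u\ne0$, and $z$ is a solution, then $\Tr(v/f(u))=c$, and the set of all solutions is $z+\F_Qu$.
\end{lemma}
\begin{proof}
We have $q-1\equiv-2\pmod{Q+1}$, and $Q+1$ is odd. Thus $Q+1$ is coprime to $q-1$, and $f$ is a permutation. Note also that
\begin{equation}\label{expand}
f(z+u)=f(z)+z^Qu+zu^Q+f(u).
\end{equation}
If $c\ne d$, put $\theta=d/(c+d)$. As $\theta^Q=\theta$, it follows from (\ref{expand}) that
\[
cf(z)+df(z+u)=(c+d)f(z+\theta u)+d(1+\theta)f(u).
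\]
This takes each value once as $z$ varies, which proves 1).

If $c=d$ and $u\ne0$, the substitution $z=uw$ turns (\ref{gold}) into
\[
c(w^Q+w+1)=v/f(u).
\]
The left hand side has trace $c$, and $w\mapsto w^Q+w$ is additive with kernel $\F_Q$. This proves 2).
\end{proof}

For the rest of this section we take $Q=2$, so that $f(z)=z^3$. The natural first attempt uses the well-known Sidon set
$\{(z,z^3)\}$: join distinct points $(a,\alpha)$ and $(b,\beta)$ of $\F_q^2$ when $\alpha+\beta=f(a+b)$, and color the edge
$a+b$. This graph has no rainbow $C_4$, but it has only $(\frac12+o(1))n^{3/2}$ edges. However, the trace condition in
Lemma~\ref{field} shows that about half of its pairs of vertices have no common neighbor at all. The change of coordinates
$(a,\alpha)\mapsto(a,\alpha+f(a))$ reverses the trace condition, so a second such graph can use the remaining half. These
two complementary adjacency rules occur in the distance-regular graphs of de Caen, Mathon and Moorhouse~\cite{CMM}, which
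are related to the Preparata codes (see also~\cite{BF}). We arrange them around a triangle, so that no four-cycle can mix
the two rules.

\begin{theorem}\label{c4}
If $n=3\cdot4^m$ with $m$ odd, then
\[
\ex^*(n,C_4)\ge\frac{n^{3/2}}{\sqrt3}.
\]
\end{theorem}
\begin{proof}
Let $q=2^m$, and for $i\in\mathbb{Z}_3$ let $V_i=\{i\}\times\F_q\times\F_q$. Define a graph $G$ on $V_0\cup V_1\cup V_2$ by
joining $(i,a,\alpha)$ to $(i+1,b,\beta)$ whenever
\begin{equation}\label{adjacent}
\alpha+\beta=f(a+b)+f(b),
\end{equation}
and give this edge the color $(i,a+b)$. For each $b\in\F_q$, the vertex $(i,a,\alpha)$ has exactly one neighbor with middle
coordinate $b$ in each of $V_{i+1}$ and $V_{i-1}$, and these two edges have colors $(i,a+b)$ and $(i-1,a+b)$. Therefore the
coloring is proper, $G$ is $2q$-regular, and $e(G)=nq=n^{3/2}/\sqrt3$.

It remains to show that any two common neighbors of distinct vertices $x$ and $x'$ are partners. There are two cases.

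\medskip\noindent{\bf Case 1: $x$ and $x'$ lie in different classes.} Interchanging them if necessary, write
$x=(i,a,\alpha)$ and $x'=(i+2,a',\alpha')$, and set $v=\alpha+\alpha'$. All their common neighbors lie in $V_{i+1}$. Adding
two instances of (\ref{adjacent}), we see that these correspond to the solutions $b$ of
\[
v=f(a+b)+f(b)+f(a'+b)+f(a').
\]
By (\ref{expand}), the right hand side equals $f(a+a'+b)+f(a+a')+f(a)$. Since $f$ is a permutation, there is exactly one
solution, and so exactly one common neighbor.

\medskip\noindent{\bf Case 2: $x$ and $x'$ lie in the same class.} Write $x=(i,a,\alpha)$ and $x'=(i,a',\alpha')$, and set
$u=a+a'$ and $v=\alpha+\alpha'$. The common neighbors in $V_{i+1}$ correspond to the solutions $b$ of
\begin{equation}\label{forward}
f(a+b)+f(a'+b)=v,
\end{equation}
and those in $V_{i-1}$ correspond to the solutions $b$ of
\begin{equation}\label{backward}
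f(a+b)+f(a'+b)=v+f(a)+f(a').
\end{equation}
If $u=0$, then $v\ne0$ and neither equation has a solution. Suppose then that $u\ne0$. Part 2) of Lemma~\ref{field}, with
$z=a$, shows that $\Tr((f(a)+f(a'))/f(u))=1$. Applying it again with $z=a+b$, we find that (\ref{forward}) requires
$\Tr(v/f(u))=1$, while (\ref{backward}) requires $\Tr(v/f(u))=0$. So at most one of the two equations is solvable.

If one of them is, its solutions are $b$ and $b+u$ for some $b$. Let $y$ and $y'$ be the corresponding common neighbors,
which lie in the same class. Since
\[
a+b=a'+(b+u)\qquad\text{and}\qquad a+(b+u)=a'+b,
\]
the edges $xy$ and $x'y'$ have the same color, and so do $xy'$ and $x'y$. Thus $y$ and $y'$ are partners.
\end{proof}

\noindent The gain is visible already for $m=1$. There $G$ is a 4-regular graph on 12 vertices, with 72 paths of length two
but only 66 pairs of vertices.

\section{Complete bipartite graphs with a class of size two}

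F\"uredi~\cite{F1} extended the asymptotic formula for $\ex(n,C_4)$ to every fixed $t\ge2$, proving that
\[
\ex(n,K_{2,t})=\left(\tfrac12\sqrt{t-1}+o(1)\right)n^{3/2}.
\]
Accordingly, we study
\[
\rho_t=\limsup_{n\to\infty}\frac{\ex^*(n,K_{2,t})}{\ex(n,K_{2,t})}.
\]
By (\ref{upper}) we have $1\le\rho_t\le\sqrt3$, and Theorem~\ref{c4} says that $\rho_2^2\ge\frac43$.

In the graph of Theorem~\ref{c4}, only those pairs of vertices which lie in the same class benefit from partners. When $t$ is
larger we can arrange for all pairs to benefit, by working in a single vector space over $\F_2$. The difficulty is then to keep
the largest number of common neighbors close to the average. We do this by combining the curves $\{(z,cf(z))\}$ for several
nonzero $c\in\F_Q$, whose trace conditions exclude one another.

The construction has the following parameters. Let $Q\ge2$ be a power of 2, let $C$ be a set of $r$ nonzero elements of $\F_Q$,
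and let $\ell\colon C\to L$ be any map to a finite vector space $L$ over $\F_2$. For $w\in L$, write $N_w$ for the number of
ordered pairs of distinct elements $c,d\in C$ with $\ell(c)+\ell(d)=w$. Finally, let $\mu$ be the largest of the numbers $N_0+Q$
and $N_w$, $w\ne0$.

\begin{lemma}\label{curves}
If $\mu\le2(t-1)$, then
\[
\rho_t^2\ge\frac{r^2}{|L|(t-1)}.
\]
\end{lemma}

We postpone the proof, and first deduce the main result of this section.

\begin{theorem}\label{k2t}
For every $t\ge2$ we have $\rho_t\ge2/\sqrt3$. Moreover, $\rho_t\ge\sqrt2-O(t^{-1/2})$ as $t\to\infty$.
\end{theorem}
\begin{proof}
The case $t=2$ is Theorem~\ref{c4}. For $t=3$, repeat that construction with the last coordinate taken in the additive quotient
$\F_q/\F_2$, and with (\ref{adjacent}) read modulo $\F_2$. The graph is still $2q$-regular and properly colored, but now
$n=3q^2/2$, so it has $\sqrt{2/3}\,n^{3/2}$ edges. For two vertices $x$ and $x'$, the sum $\alpha+\alpha'$ is now a coset
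consisting of two values $v\in\F_q$; when $u=0$ in Case 2, both values are nonzero. The proof of Theorem~\ref{c4} shows that each
value contributes at most one common neighbor or one pair of partners. Hence there is no rainbow $K_{2,3}$, and
$\rho_3^2\ge\frac43$.

For $t\ge4$ we apply Lemma~\ref{curves}, with two kinds of parameters. If $|L|=1$, then for any $C$ we have
\begin{equation}\label{mu1}
\mu=r(r-1)+Q.
\end{equation}
Alternatively, let $C=\F_Q\setminus\{0\}$, and let $\ell$ be the restriction of an additive surjection $\F_Q\to L$, with kernel of
size $h=Q/|L|$. Every nonzero element of $\F_Q$ is the sum of exactly $Q-2$ ordered pairs from $C$. Therefore $N_0=(h-1)(Q-2)$ and
$N_w=h(Q-2)$ for $w\ne0$, which gives
\begin{equation}\label{mu2}
\mu=h(Q-2)+2.
\end{equation}

Suppose first that $t-1\ge21$. Let $r$ be the largest integer with $r(r+1)\le2(t-1)$, so that $r\ge6$ and $2(t-1)\le r(r+3)$.
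Take $|L|=1$, and let $Q$ be the power of 2 with $r<Q\le2r$. By (\ref{mu1}) we have $\mu\le r(r+1)\le2(t-1)$, and so
\[
\rho_t^2\ge\frac{r^2}{t-1}\ge\frac{2r}{r+3}.
\]
This is at least $\frac43$, and it equals $2-O(t^{-1/2})$.

The remaining values $3\le t-1\le20$ are covered by Table~\ref{small}, in which $\mu$ is given by (\ref{mu1}) when $|L|=1$ and by
(\ref{mu2}) otherwise. In each column $\mu/2\le t-1\le\frac34r^2/|L|$, so Lemma~\ref{curves} gives $\rho_t^2\ge\frac43$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$t-1$&3&4&5--6&7--9&10--12&13--18&19--20\\\hline
$Q$&4&8&4&8&8&8&8\\
$r$&3&7&3&7&4&7&6\\
$|L|$&2&8&1&4&1&2&1\\\hline
$\mu/2$&3&4&5&7&10&13&19\\
$r^2/|L|$&$9/2$&$49/8$&9&$49/4$&16&$49/2$&36\\\hline
\end{tabular}
\caption{Parameters for small values of $t$}\label{small}
\end{table}

It remains to construct the graphs behind Lemma~\ref{curves}.

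\begin{proof}[Proof of Lemma~\ref{curves}]
Let $q=Q^m$ with $m$ odd, and let $f(z)=z^{Q+1}$ as before. Put $V=\F_q\times\F_q\times L$ and
\[
S=\{(z,cf(z),\ell(c)):z\in\F_q\setminus\{0\},\ c\in C\}.
\]
The first two coordinates of an element of $S$ determine $z$ and $c$, so $|S|=r(q-1)$. Also $0\notin S$. Join $x,y\in V$ in color
$x+y$ whenever $x+y\in S$. This defines a properly edge-colored $|S|$-regular graph $G$ on $n=q^2|L|$ vertices, and, as
$m\to\infty$,
\begin{equation}\label{size}
e(G)=\left(\frac{r}{2\sqrt{|L|}}+o(1)\right)n^{3/2}.
\end{equation}

Let $x\ne x'$, and write $x+x'=(u,v,w)$. The common neighbors of $x$ and $x'$ correspond to the ordered pairs of elements of $S$
with sum $(u,v,w)$. Such a pair is determined by a triple $(z,c,d)\in\F_q\times C\times C$ satisfying
\[
cf(z)+df(z+u)=v\qquad\text{and}\qquad\ell(c)+\ell(d)=w.
\]
By part 1) of Lemma~\ref{field}, exactly $N_w$ of these triples have $c\ne d$. A triple with $c=d$ forces $w=0$. It also forces
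$u\ne0$, since otherwise $v=0$ and $x=x'$. Part 2) of Lemma~\ref{field} then shows that $c=\Tr(v/f(u))$, and that there are at most
$Q$ choices for $z$. Altogether, $x$ and $x'$ have at most $\mu$ common neighbors.

These split into pairs of partners $\{y,x+x'+y\}$, and there are at most $\mu/2\le t-1$ such pairs. Consequently $G$ has no
rainbow $K_{2,t}$. Comparing (\ref{size}) with F\"uredi's formula completes the proof.
\end{proof}

We remark that $\sqrt2$ is the best constant obtainable from colorings in which, as in~\cite{JPS}, no four-cycle has exactly three
colors. In such a coloring, two common neighbors of $x$ and $x'$ which send a common color to $\{x,x'\}$ are partners. The absence
of a rainbow $K_{2,t}$ then leaves at most $2(t-1)$ common neighbors, and the factor 3 in (\ref{upper}) becomes 2.

For general colorings, one cannot improve (\ref{upper}) simply by showing that pairs with $3(t-1)$ common neighbors are always
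rare. For instance, let $q$ be a power of 3, and join distinct points $(a,\alpha),(b,\beta)\in\F_q^2$ in color $a+b$ whenever
$\alpha-\beta=a^3b-ab^3$. This graph is $(q-1)$-regular and properly colored. A common neighbor $(b,\beta)$ of distinct vertices
$(a,\alpha)$ and $(a',\alpha')$ satisfies $u^3b-ub^3=\alpha-\alpha'$, where necessarily $u=a-a'\ne0$. The solutions $b$ form a coset
of $\{0,u,-u\}$, so there is no rainbow $C_4$. Yet about a third of all pairs have three common neighbors.

\section{Larger complete bipartite graphs}

For $t\ge s$, F\"uredi~\cite{F2} sharpened the K\H ov\'ari--S\'os--Tur\'an bound to
\[
\ex(n,K_{s,t})\le\left(\tfrac12(t-s+1)^{1/s}+o(1)\right)n^{2-1/s},
\]
and a construction of Brown~\cite{B} shows that this is tight when $s=t=3$. Theorem~\ref{k2t} says that this bound fails for
rainbow Tur\'an numbers when $s=2$. We now show that it holds for every $s\ge3$.

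Fix $t\ge s\ge3$, and put $\Lambda=(s^2-s+1)(t-1)$. Implied constants in this section may depend on $s$ and $t$. Call a set of $s$
vertices {\it heavy} if it has at least $t$ common neighbors. A graph with no $K_{s,t}$ has no heavy sets, and the next lemma shows
that a graph with no rainbow $K_{s,t}$ has only $o(n^s)$ of them.

\begin{lemma}\label{heavy}
A properly edge-colored $n$-vertex graph with no rainbow $K_{s,t}$ has $O(n^{s-1+2/s})$ heavy sets.
\end{lemma}
\begin{proof}
For a pair $P$ of vertices, write $k(P)$ for its number of common neighbors. Counting copies of $K_{s,2}$ in two ways, and using
Lemma~\ref{greedy}, we get
\[
\sum_P\binom{k(P)}s\le\binom\Lambda2\binom ns.
\]
Since $k^s\le s^s\left(\binom ks+1\right)$ for every integer $k\ge0$, it follows that $\sum_Pk(P)^s=O(n^s)$.

If $X$ is heavy, then there are two edges $xy$ and $x'y'$ of the same color, where $x,x'\in X$ and $y,y'$ are common neighbors of
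$X$. The coloring is proper, so $x\ne x'$ and $y\ne y'$. Given $P=\{y,y'\}$, there are at most $k(P)$ choices for $x$, the color of
$xy$ then determines $x'$, and there are at most $k(P)^{s-2}$ choices for the rest of $X$. By H\"older's inequality, the number of
heavy sets is therefore at most
\[
\sum_Pk(P)^{s-1}\le n^{2/s}\left(\sum_Pk(P)^s\right)^{1-1/s}=O(n^{s-1+2/s}).\qedhere
\]
\end{proof}

The rest of the argument follows the counting of~\cite{F2}, with an error term for the heavy sets.

\begin{theorem}\label{kst}
For fixed $t\ge s\ge3$,
\[
\ex^*(n,K_{s,t})\le\left(\tfrac12(t-s+1)^{1/s}+o(1)\right)n^{2-1/s}.
\]
In particular, $\ex^*(n,K_{3,3})=\left(\frac12+o(1)\right)n^{5/3}$.
\end{theorem}
\begin{proof}
Let $G$ be a properly edge-colored $n$-vertex graph with no rainbow $K_{s,t}$, and let $D$ be its average degree. Put
$\kappa=(t-s+1)^{1/s}$. We must show that $D\le(\kappa+o(1))n^{1-1/s}$, so we may assume that $D\ge n^{1-1/s}$.

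For a set $Y$ of $s-2$ vertices, let $W_Y$ be its set of common neighbors, let $b_Y$ be the number of heavy sets contained in
$W_Y$, and let $d_Y(v)$ be the number of neighbors of $v$ in $W_Y$. An $s$-subset of $W_Y$ which is not heavy has at most
$t-1-(s-2)=\kappa^s$ common neighbors outside $Y$, while a heavy one has at most $\Lambda$. Hence
\[
\sum_{v\notin Y}\max\{d_Y(v)-s,0\}^s\le s!\sum_{v\notin Y}\binom{d_Y(v)}s\le\kappa^s|W_Y|^s+s!\Lambda b_Y.
\]
The vertices of $Y$ contribute at most $sn$ to $\sum_vd_Y(v)$, so H\"older's inequality gives
\begin{equation}\label{local}
\sum_{x\in W_Y}d(x)=\sum_vd_Y(v)\le n^{1-1/s}\left(\kappa|W_Y|+(s!\Lambda b_Y)^{1/s}\right)+2sn.
\end{equation}

We now sum (\ref{local}) over all $Y$. By convexity and our assumption on $D$,
\[
M:=\sum_Y|W_Y|=\sum_x\binom{d(x)}{s-2}=\Omega(nD^{s-2})=\Omega(n^{s-2+2/s}).
\]
The left hand sides add up to $\sum_xd(x)\binom{d(x)}{s-2}$, which is at least $DM$ by Chebyshev's sum inequality. Each heavy set
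lies in $W_Y$ for at most $\binom\Lambda{s-2}$ sets $Y$, so Lemma~\ref{heavy} yields
\[
\sum_Yb_Y^{1/s}\le n^{(s-2)(1-1/s)}\left(\sum_Yb_Y\right)^{1/s}=O(n^{s-2+1/s+2/s^2}).
\]
Finally, the terms $2sn$ add up to $O(n^{s-1})$. Dividing by $M$, we obtain
\[
D\le n^{1-1/s}\left(\kappa+O(n^{-(s-2)/s^2})+O(n^{-1/s})\right).
\]
Both error terms tend to zero, because $s\ge3$. This proves the upper bound, and Brown's construction~\cite{B} supplies the
matching lower bound for $K_{3,3}$.
\end{proof}

Together, Theorems~\ref{k2t} and~\ref{kst} show that the relation $\ex^*(n,K_{s,t})\sim\ex(n,K_{s,t})$ considered in~\cite{KMSV} is
false whenever $t\ge s=2$, and true when $s=t=3$. Our constructions for $s=2$ beat the usual Tur\'an number only when $n$ is close
to a term of certain geometric progressions, and we do not know whether $\ex^*(n,C_4)/n^{3/2}$ has a limit.

\end{document}
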